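# Density and coexistence of stable ghost orbits in the Hénon map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that stable complex orbits of every large period accumulate on every generic homoclinic tangency of the real dissipative Hénon map. Such orbits exist for an open dense set of Jacobians in $(-1,1)$, and a generic real parameter in the Newhouse domain has infinitely many of them at once.

---

This paper shows that stable complex orbits are at least as widespread in the Hénon map as its generic homoclinic tangencies. We let

$$f(x,y)=(a-x^2+by,\;x),\qquad t=(a,b)\in\mathcal P=\{(a,b)\in\mathbb R^2:\ 0<|b|<1\},\tag{1}$$

act on $\mathbb C^2$. A *ghost* is a periodic orbit that does not lie in $\mathbb R^2$. It is *stable* if both multipliers have modulus less than one. Since $f$ commutes with complex conjugation, a ghost is either *self-conjugate* or one of a *conjugate pair*.

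Let $\mathcal T\subset\mathcal P$ be the set of parameters at which a real saddle has a real quadratic homoclinic tangency that unfolds generically with $(a,b)$. Let $\mathcal N$ be the interior of $\overline{\mathcal T}$, which we call the Newhouse domain. Closures of parameter sets are taken in $\mathcal P$. The Julia set $J^*$ is the closure of the set of all saddle periodic points in $\mathbb C^2$. Period always means minimal period.

**Theorem 1.** *Let $O\subset\mathcal P$ be an open set that meets $\overline{\mathcal T}$, and let $\omega\in\mathbb C\setminus\{0\}$. For every sufficiently large $N$:*

*(i) some parameter in $O$ has a conjugate pair of ghosts of period $N$, one of which has multipliers $\omega$ and $(-b)^N/\omega$, and this pair is stable if $|\omega|<1$;*

*(ii) some parameter in $O$ has a stable self-conjugate ghost of period $2N$.*

*If an open ball $B\subset\mathbb C^2$ meets $J^*$ for some parameter in $O\cap\overline{\mathcal T}$, the ghosts can be chosen to pass through $B$.*

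**Theorem 2.** *We have $\overline{\mathcal N}=\overline{\mathcal T}$. For every parameter in a residual subset of $\mathcal N$, the map has infinitely many stable ghosts of each of the two kinds, and those of each kind accumulate on every point of $J^*$.*

**Theorem 3.** *For every $b$ with $0<|b|<1$, the set $\overline{\mathcal T}$ contains the boundary point $(a_H(b),b)$ of the real horseshoe region. Consequently, stable ghosts exist on an interval of $a$ for an open dense set of $b\in(-1,1)$. For a residual set of $b\in(-1,1)$, infinitely many coexist for a residual set of $a$ in some interval.*

A phase diagram computed from real solutions therefore omits attractors in every open part of the Newhouse domain, and generically it omits infinitely many. The ranges in Theorem 3 cannot be enlarged. There are no attracting cycles for $|b|\ge1$, and there are no ghosts at all for $a\ge a_H(b)$. For $b=0$ there are no stable ghosts, since an attracting cycle of $a-x^2$ attracts the real critical point. Theorem 3 shows that this last obstruction disappears at arbitrarily small Jacobians.

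Stable ghosts were discovered by Endler and Gallas [1], who found one of period 6 near $b=-1$ by computer algebra. They later reported infinitely many Mandelbrot-like regions of stable complex motion in the real parameter plane [2]. Both kinds of non-real attracting cycle are known for real cubic polynomials [3]. Newhouse's theory [4,5,6], applied to the Hénon family in [7], produces infinitely many *real* sinks. Its holomorphic versions [8,9] perturb the map in *complex* directions. We know of no published proof that ghosts can be stabilized throughout the Newhouse domain with real parameters alone.

Our method uses the ratio of the logarithms of the multipliers of a saddle. This ratio goes back to Gavrilov and Shilnikov [10] and Palis [11], and varying it is a classical way to create further tangencies. Takens [12] used secondary tangencies to obtain generic unfoldings. Dujardin [9] proved, by another argument, an analogue of our Lemma 2 for complex parameters. The new step here is to use the ratio to control the *imaginary part* of the splitting of a non-real tangency. The two real parameters then do the work of one complex parameter.

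We use three published results.

**(N)** [4,5,6]. Suppose a smooth one-parameter family of surface diffeomorphisms generically unfolds a quadratic homoclinic tangency of a dissipative saddle. Then arbitrarily near the tangency there is a parameter interval with the following property. For a dense set of its parameters, a saddle belonging to a horseshoe has a quadratic homoclinic tangency that again unfolds generically.

**(BLS)** [13]. For any two saddle points $p,q$, the transverse intersections of $W^u(p)$ and $W^s(q)$ in $\mathbb C^2$ form a dense subset of $J^*$. The set $J^*$ is the support of a mixing measure. The real map has entropy $\log2$ if and only if $J^*\subset\mathbb R^2$, and in that case all periodic points are real.

**(AI)** [14, Main Theorem and Section 5], [15]. There is an analytic function $a_H(b)$, $b\ne0$, such that the real map is a hyperbolic horseshoe exactly for $a>a_H(b)$ and has entropy $\log 2$ exactly for $a\ge a_H(b)$. At $a=a_H(b)$ there is a quadratic tangency between $W^u(p)$ and $W^s(q)$, where $p,q$ are real fixed saddles, possibly equal. It splits into two real intersections for slightly larger $a$, and into two non-real ones for slightly smaller $a$.

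The proof of (AI) is computer-assisted. It is needed only for Theorem 3.

All objects below are continued holomorphically to complex $t$ near the parameter under discussion. A holomorphic function is *real* if it takes real values at real arguments. The symbol $o(1)$ stands for a holomorphic function that tends to zero uniformly on a fixed complex neighbourhood. Its derivatives then tend to zero on a smaller neighbourhood.

Let $p$ be a real saddle fixed by $F=f^k$, with multipliers $|\lambda|<1<|\gamma|$. In the Appendix we construct a real chart $(u,v)$ at $p$, holomorphic in $t$, with stable axis $v=0$ and unstable axis $u=0$. In this chart, for $|u|,|v|<1$ and large $n$,

$$F^n(u,\gamma^{-n}V_n)=(\lambda^nU_n,v),\qquad U_n=u+o(1),\quad V_n=v+o(1),\tag{2}$$

where $U_n,V_n$ are real functions of $(t,u,v)$. The $j$-th point of this orbit segment is $(\lambda^j(u+o(1)),\gamma^{j-n}(v+o(1)))$, uniformly in $0\le j\le n$.

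A quadratic tangency, real or not, breaks into two intersection points when $t$ varies. The square of their difference, measured in a holomorphic coordinate on one of the curves, is holomorphic in $t$. Its product with any nowhere vanishing holomorphic function is called a *splitting function*. By Weierstrass preparation, one obtains a splitting function by restricting a local equation of one curve to the other and taking the critical value.

For a real tangency we take the splitting function real, and generic unfolding means that its differential is nonzero. We call a non-real tangency at a real parameter *regular* if its splitting function, regarded as a map $\mathbb R^2\to\mathbb C$, has invertible differential there.

Suppose now that $F$ fixes real saddles $p,q$ and that $W^u(p)$ has a quadratic tangency with $W^s(q)$. Choose an iterate $G=(G_1,G_2)=F^\ell$ that carries the tangency from $(0,v^-)$ in the chart of $p$ to $(u^+,0)$ in the chart of $q$, with $|v^-|,|u^+|<1$. Let $v_c(t)$ be the critical point of $G_2(t,0,\cdot)$ near $v^-$, and put

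$$\mu(t)=G_2(t,0,v_c(t)),\qquad C(t)=\partial_uG_2(t,0,v_c(t)).$$

Then $\mu$ is a splitting function, and $C\neq0$ because $DG$ is invertible.

Let a curve $L^u$ cross the stable axis of $p$ transversally at $(\xi,0)$. Let a curve $L^s$ cross the unstable axis of $q$ transversally at $(0,\eta)$. Both curves depend holomorphically on $t$, and $0<|\xi|,|\eta|<1$. We show in the Appendix that for large $m,n$ the tangencies of $F^{m+\ell}(L^u)$ and $F^{-n}(L^s)$ near $(u^+,0)$ are quadratic, with splitting function

$$M=\mu+\lambda_p^{m}\big(C\xi+o(1)\big)-\gamma_q^{-n}\big(\eta+o(1)\big).\tag{3}$$

If $W^u(p)$ itself replaces $F^m(L^u)$, the middle term is absent. If the original tangency and the curves are real, so are $M$ and the new tangencies at real parameters. In all cases $F^n$ sends the new tangency point to a point that tends to $(0,\eta)$ as $n\to\infty$.

For a real saddle define

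$$\theta=-\frac{\log|\gamma|}{\log|\lambda|}>0 .$$

We first find a curve of real tangencies along which $\theta$ varies.

**Lemma 1.** *For fixed $b$, neither $\gamma$ nor $\theta$ is constant on an interval of $a$.*

*Proof.* Since $\lambda\gamma=(-b)^k$, we have $1/\theta=1-k\log|b|/\log|\gamma|$. So if either quantity is constant, the trace of $Df^k$ at the saddle is constant.

The continuation of the saddle lies on an irreducible algebraic curve contained in

$$x_{i+1}-bx_{i-1}=a-x_i^2,\qquad i\in\mathbb Z/k\mathbb Z.\tag{4}$$

The trace would be constant on this whole complex curve. The function $a$ is non-constant on the curve, hence unbounded.

By (4), $R=\max|x_i|$ satisfies $R^2\le|a|+2R$. Hence $x_i^2=a+O(|a|^{1/2})$ for every $i$ as $|a|\to\infty$. The trace is $\prod_i(-2x_i)$ plus terms of lower degree, so it tends to infinity. This is a contradiction. ∎

**Lemma 2.** *Suppose that at $t_0\in\mathcal P$ there is a real quadratic tangency between $W^u(p)$ and $W^s(q)$, and that $\mu$ takes both signs in every real neighbourhood of $t_0$. Suppose also that $W^u(q)$ crosses $W^s(p)$ transversally at a real point other than $q$. Then $t_0\in\overline{\mathcal T}$.*

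*If $p=q$, then arbitrarily near $t_0$ the saddle $p$ has a real quadratic homoclinic tangency whose splitting function $M$ satisfies $d\theta\wedge dM\ne0$.*

*Proof.* The function $\mu$ is real analytic and takes both signs. So arbitrarily near $t_0$ its zero set contains an analytic arc $\Gamma$ across which it changes sign. After shortening $\Gamma$, we can choose real analytic coordinates $(s,\nu)$ with $\Gamma=\{\nu=0\}$ and $\mu=\nu^j$, where $j$ is odd.

The transverse crossing supplies a real curve $L^s\subset W^s(p)$. Apply (3) without its middle term, with $n=2jr$. Taking real $j$-th roots gives

$$M=\nu^j-w_r^{\,j},\qquad w_r=\gamma_q^{-2r}\big(\eta^{1/j}+o(1)\big).$$

The function $w_r$ and its first derivatives are exponentially small in $r$. Therefore $\nu=w_r(s,\nu)$ defines an arc $\Gamma_r$, given by

$$\nu=\nu_r(s)=\gamma_q(s,0)^{-2r}\,\eta(s,0)^{1/j}\,(1+o(1)).\tag{5}$$

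On $\Gamma_r$ we have $M=0$ and $\partial_\nu M=j\nu_r^{\,j-1}(1-\partial_\nu w_r)\ne0$. So $\Gamma_r$ consists of generic homoclinic tangencies of $p$, which proves the first claim.

Now let $p=q$, and suppose that $\theta$ is constant on $\Gamma_r$ for every large $r$. Letting $r\to\infty$ shows that $\theta$ has a constant value $\theta_0$ on $\Gamma$. By Lemma 1, $\theta$ is not constant on an open set, so

$$\theta-\theta_0=\nu^i e(s,\nu),\qquad i\ge1,\quad e(s,0)\not\equiv0 .$$

Take $s,s'$ at which $e(\cdot,0)\neq0$. Since $\theta$ is constant on $\Gamma_r$, the ratio $|\nu_r(s)/\nu_r(s')|$ stays bounded away from $0$ and $\infty$. By (5), $|\gamma(s,0)|=|\gamma(s',0)|$.

Thus $\gamma$ and $\theta$ are both constant on $\Gamma$. Then so are $\lambda$ and $|b|^k=|\lambda\gamma|$. Hence $\Gamma$ is an interval of $a$ at fixed $b$ on which $\gamma$ is constant, contradicting Lemma 1.

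It follows that $\theta$ is non-constant on $\Gamma_r$ for infinitely many $r$. Each such arc contains a point where $d\theta\wedge dM\ne0$. ∎

To obtain all large periods we need a real saddle that is fixed by $f$ itself. Put $\Delta=(1-b)^2+4a$. Summing (4) over a real cycle gives

$$\sum_i\Big(x_i+\frac{1-b}{2}\Big)^2=\frac{k\Delta}{4}.$$

Hence $\Delta>0$ whenever there is more than one real periodic point, and in particular whenever there is a real horseshoe. In that case let $p_*$ be the fixed point with $x=y=-(1-b+\sqrt\Delta)/2$. Its characteristic polynomial $\zeta^2+2x\zeta-b$ equals $-\sqrt\Delta<0$ at $\zeta=1$. One multiplier therefore exceeds $1$, and the other has modulus less than $|b|$. So $p_*$ is a real saddle.

The next lemma moves the tangency off the real plane while keeping the parameters real.

**Lemma 3.** *Suppose that at $t_1\in\mathcal P$ a real saddle $p$ has a real quadratic homoclinic tangency with $d\theta\wedge d\mu\ne0$. Suppose also that $\Delta>0$, that $J^*\not\subset\mathbb R^2$, and that an open ball $B$ meets $J^*$. Then there are real parameters arbitrarily near $t_1$ at which $p_*$ has a regular non-real homoclinic tangency whose orbit passes through $B$.*

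*Proof.* The set $J^*\setminus\mathbb R^2$ is non-empty, invariant and open in $J^*$. By (BLS) it has full measure, and so it is dense in $J^*$. Again by (BLS), there is a non-real transverse point of $W^u(p_*)\cap W^s(p)$, and there is a non-real transverse point of $W^u(p)\cap W^s(p_*)$ in $B$.

Iterate these two points into the chart of $p$. This gives curves $L^u\subset W^u(p_*)$ and $L^s\subset W^s(p_*)$ with

$$\operatorname{Im}\xi\ne0,\qquad \operatorname{Im}\eta\neq0 .$$

Replacing $L^u$ by its conjugate, which also lies in $W^u(p_*)$, reverses the sign of $\operatorname{Im}\xi$.

Let $\theta_1=\theta(t_1)$ and

$$\chi=\log|\gamma|+\theta_1\log|\lambda|=(\theta_1-\theta)\log|\lambda| .$$

By hypothesis, $(\chi,\mu)$ are real analytic coordinates centred at $t_1$. Take $m=\lfloor n\theta_1\rfloor$, so that

$$|\lambda^m\gamma^n|=e^{n\chi}\,|\lambda|^{m-n\theta_1}.$$

Pass to a subsequence of $n$ along which $\lambda^m\gamma^n$, evaluated at $t_1$, converges to a real number $\kappa\ne0$.

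Regard $\gamma$ as a function of $(\chi,\mu)$, and rescale the parameters by

$$\chi=X/n,\qquad \mu=Y\,\gamma(X/n,0)^{-n}.$$

For bounded complex $(X,Y)$ we have $t\to t_1$ and $n\mu\to0$. Therefore $\gamma^n\mu\to Y$ and $\lambda^m\gamma^n\to\kappa e^X$. By (3),

$$\gamma^nM\longrightarrow Y+\kappa C\xi\,e^X-\eta\tag{6}$$

locally uniformly with derivatives, where $C,\xi,\eta$ are evaluated at $t_1$. Note that $\kappa$ and $C$ are real.

Choose between $L^u$ and its conjugate so that $\kappa C\operatorname{Im}\xi$ and $\operatorname{Im}\eta$ have the same sign. The right side of (6) then vanishes at the real point

$$X=\log\frac{\operatorname{Im}\eta}{\kappa C\operatorname{Im}\xi},\qquad Y=\operatorname{Re}\big(\eta-\kappa C\xi e^X\big).$$

Its partial derivatives there are $\kappa C\xi e^X$ and $1$, which are linearly independent over $\mathbb R$. So for large $n$ in the subsequence, $\gamma^nM:\mathbb R^2\to\mathbb C$ has a nearby zero with invertible differential.

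This zero is a quadratic tangency between $W^u(p_*)$ and $W^s(p_*)$. Its orbit passes arbitrarily close to $(0,\eta)$ as $n$ grows. Hence it is non-real and passes through $B$. ∎

We now close the non-real tangency into a periodic orbit.

**Lemma 4.** *Suppose that at $t_2\in\mathcal P$ the saddle $p_*$ has a regular non-real homoclinic tangency whose orbit passes through $B$. For every large $N$, ghosts as in Theorem 1(i) and (ii), passing through $B$, exist at real parameters that tend to $t_2$ as $N\to\infty$.*

*Proof.* Use the chart of $p_*$, with $F=f$ and $G=f^\ell$, and let $z_0=(u^+,0)$ be the tangency point. Put

$$N=n+\ell,\qquad z=(u,\gamma^{-n}V_n(t,u,v)),$$

and let $A$ be the derivative of $f^N=G\circ f^n$ at $z$, written in the chart.

Differentiating (2) shows that the two columns of $Df^n(z)$ are

$$\begin{pmatrix}\lambda^n\big(\partial_uU_n-\partial_vU_n\,\partial_uV_n/\partial_vV_n\big)\\ -\partial_uV_n/\partial_vV_n\end{pmatrix}=o(1),
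\qquad
\frac{\gamma^n}{\partial_vV_n}\begin{pmatrix}\lambda^n\partial_vU_n\\1\end{pmatrix}=\gamma^n\left[\begin{pmatrix}0\\1\end{pmatrix}+o(1)\right].$$

Multiplying by $DG$ gives

$$A_{11}=o(1),\qquad \gamma^{-n}\operatorname{tr}A=\partial_vG_2(t,0,v)+o(1).\tag{7}$$

In case (i), let $\iota$ be the identity and $\tau=\omega+(-b)^N/\omega$. In case (ii), let $\iota$ be complex conjugation and $\tau=0$. Consider the system

$$G(t,\lambda^nU_n,v)=\iota(u,\gamma^{-n}V_n),\qquad \gamma^{-n}(\operatorname{tr}A-\tau)=0.\tag{8}$$

It says that $f^N(z)=\iota z$ and $\operatorname{tr}A=\tau$. These are six real equations for $(t,u,v)\in\mathbb R^2\times\mathbb C^2$ near $(t_2,\iota u^+,v^-)$.

By (2) and (7), the system converges in $C^1$ to

$$G_1(t,0,v)=\iota u,\qquad G_2(t,0,v)=0,\qquad \partial_vG_2(t,0,v)=0 .$$

The third equation gives $v=v_c(t)$, because the tangency is quadratic. The second then reads $\mu(t)=0$, which has a non-degenerate solution because the tangency is regular. The first determines $u$. Thus $(t_2,\iota u^+,v^-)$ is a non-degenerate solution of the limit system, and (8) has a solution converging to it, defined for every large $n$.

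We next determine the period. As $n\to\infty$ we have $z\to\iota z_0$, so $z\neq\bar z$. By the description of the orbit segment in (2), the points $f^j(z)$ with $0<j<N$ accumulate exactly on the compact set

$$K=\{f^j(\iota z_0):j>0\}\cup\{p_*\}\cup\{f^{j}(z_0):j<0\}.$$

This set contains neither $z_0$ nor $\bar z_0$. Indeed, $z_0$ is not periodic, and $f^j(z_0)=\bar z_0$ with $j\ne0$ would give $f^{2j}(z_0)=z_0$. Hence for large $n$,

$$f^j(z)\notin\{z,\bar z\}\qquad(0<j<N).$$

In case (i), the orbit therefore has period $N$ and differs from its conjugate. In case (ii), it is self-conjugate and has period $2N$. In both cases it approaches each point of the orbit of $z_0$, so it passes through $B$.

It remains to compute the multipliers. In case (i), the trace is $\tau$ and the determinant is $(-b)^N$, so they are $\omega$ and $(-b)^N/\omega$. The second tends to zero.

In case (ii), (7) gives $A_{22}=-A_{11}\to0$. Also $\det A=O(|b|^N)\to0$, so $A_{12}A_{21}\to0$. There are consequently real invertible diagonal matrices $D$, depending on $n$, such that $A'=DAD^{-1}\to0$. The chart and the map are real, so $Df^{2N}(z)=\bar AA$. This matrix is conjugate to $\overline{A'}A'$, and both multipliers tend to zero. ∎

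*Proof of Theorem 1.* We first show that $\overline{\mathcal N}=\overline{\mathcal T}$. Take a small rectangle around a point of $\mathcal T$, in coordinates $(s,\mu)$. By (N), each segment $s=\text{const}$ contains an interval lying in $\overline{\mathcal T}$. For intervals $I$ with rational endpoints, the sets

$$\{s:\{s\}\times I\subset\overline{\mathcal T}\}$$

are closed and cover an interval. By Baire's theorem, one of them has interior. So the rectangle meets $\mathcal N$. This proves $\mathcal T\subset\overline{\mathcal N}$, and the inclusion $\mathcal N\subset\overline{\mathcal T}$ holds by definition.

If no ball is prescribed, choose any ball that meets $J^*$ at a parameter in $O\cap\overline{\mathcal T}$. Saddles persist under perturbation. We may therefore shrink $O$ so that $B$ meets $J^*$ throughout $O$, and then shrink it again so that $O\subset\mathcal N$.

Take a point of $O\cap\mathcal T$. On one side of its tangency curve, the two intersection points are transverse and non-real. By (BLS), $J^*\not\subset\mathbb R^2$ on a non-empty open set $O'\subset O$.

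Since $O'\subset\mathcal N$, it also meets $\mathcal T$. By (N), it contains a generic homoclinic tangency of a saddle $p$ in a real horseshoe. Near that parameter $\Delta>0$, and $p$ has a real transverse homoclinic point.

Lemma 2 now gives a parameter $t_1\in O'$ satisfying the hypotheses of Lemma 3. Lemma 3 gives a parameter $t_2\in O'$ satisfying those of Lemma 4. Lemma 4 gives the required ghosts. ∎

*Proof of Theorem 2.* The equality of closures was proved above. Let $B$ range over a countable base of open balls in $\mathbb C^2$. The set

$$O_B=\{t\in\mathcal N:J^*\cap B\ne\emptyset\}$$

is open. A stable ghost has a unique continuation to nearby real parameters, and this continuation is a stable ghost of the same period and kind.

By Theorem 1, the parameters with a stable ghost of a given kind, of period at least $n$ and passing through $B$, therefore form an open dense subset of $O_B$. Let $E_{B,n}$ be the intersection of these two subsets, one for each kind. Then

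$$\mathcal R=\bigcap_{B,n}\Big(E_{B,n}\cup\big(\mathcal N\setminus\overline{O_B}\big)\Big)$$

is residual in $\mathcal N$. For $t\in\mathcal R$, every ball that meets $J^*$ is visited by stable ghosts of both kinds and of arbitrarily large period. ∎

*Proof of Theorem 3.* By (AI), the splitting function of the quadratic tangency at $(a_H(b),b)$ takes both signs in every neighbourhood. At this parameter $J^*\subset\mathbb R^2$, so (BLS) provides a real transverse intersection of $W^u(q)$ with $W^s(p)$ other than $q$. Lemma 2 gives $(a_H(b),b)\in\overline{\mathcal T}$.

By Theorem 1, the open set of parameters with a stable ghost accumulates on this whole curve. Its projection to the $b$-axis is thus open and dense in $(-1,1)$.

The projection of $\mathcal N$ is also open and dense, because $\overline{\mathcal N}=\overline{\mathcal T}$. By the Kuratowski–Ulam theorem, for a residual set of $b$ the slice of $\mathcal R$ is residual in the non-empty open slice of $\mathcal N$. ∎

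In summary, the stabilization of ghosts found at period 6 in [1] recurs at all large periods near every generic real tangency. The solution of (8) depends continuously on $\omega$ in compact subsets of $\mathbb C\setminus\{0\}$. Moving $\omega$ into the unit disc therefore gives a path of real parameters along which an unstable ghost becomes stable, and the crossing can occur at any prescribed point of the unit circle. A real or self-conjugate cycle can cross only at $\pm1$, since its characteristic polynomial is real and $|b|<1$. Our argument does not decide whether stable ghosts exist for every $b$ with $0<|b|<1$, or whether the parameters with infinitely many of them have positive measure.

## Appendix: The passage near a saddle and the splitting function $M$

Equation (2) is a holomorphic version of Shilnikov's boundary value method [16]. We include the proof, which needs no non-resonance assumption.

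Let $\Phi^s,\Phi^u$ be real parametrizations of $W^s(p)$ and $W^u(p)$ that conjugate $F$ to multiplication by $\lambda$ and $\gamma$. They can be chosen holomorphic in $t$. In the chart $(u,v)\mapsto\Phi^s(u)+\Phi^u(v)-p$,

$$F(u,v)=(\lambda u\,g_0(u,v),\ \gamma v\,h_0(u,v)),\qquad g_0(u,0)=h_0(0,v)=1 .$$

Take as new coordinates $u/\phi(v)$ and $v\,\psi(u)$, where

$$\phi(v)=\prod_{i\ge1}g_0(0,\gamma^{-i}v),\qquad \psi(u)=\prod_{i\ge0}h_0(\lambda^iu,0).$$

These products converge near the origin. They satisfy $\phi(0)=\psi(0)=1$ and

$$\phi(\gamma v)=g_0(0,v)\phi(v),\qquad \psi(u)=h_0(u,0)\psi(\lambda u).$$

It follows that the new factors replacing $g_0$ and $h_0$ equal $1$ on both axes. Hence

$$F(u,v)=\big(\lambda u(1+uv\,g),\ \gamma v(1+uv\,h)\big).$$

After rescaling the chart, this holds with bounded holomorphic $g,h$ on $|u|,|v|\le3$. We restrict $t$ to a complex neighbourhood on which $|\lambda|,|\gamma|^{-1}\le\rho<1$.

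Write an orbit segment as $u_j=\lambda^j\hat u_j$ and $v_j=\gamma^{j-n}\hat v_j$ for $0\le j\le n$, with boundary conditions $u_0=u$ and $v_n=v$. The orbit equations become

$$\hat u_j=u\prod_{0\le i<j}\big(1+u_iv_i\,g(u_i,v_i)\big),\qquad
\hat v_j=v\prod_{j\le i<n}\big(1+u_iv_i\,h(u_i,v_i)\big)^{-1}.$$

On the polydisc $\max_j\max(|\hat u_j|,|\hat v_j|)\le2$ we have $|u_iv_i|\le4\rho^n$. Each factor is thus $1+O(\rho^n)$, with derivatives $O(\rho^n)$ in $\hat u_i,\hat v_i$.

For $|u|,|v|<1$ and large $n$, the right sides define a contraction of this polydisc with constant $O(n\rho^n)$. Its fixed point is holomorphic in $(t,u,v)$, and it is real by uniqueness. It satisfies

$$\hat u_j=u+O(n\rho^n),\qquad \hat v_j=v+O(n\rho^n).$$

Setting $U_n=\hat u_n$ and $V_n=\hat v_0$ proves (2).

To prove (3), write $L^u$ near $(\xi,0)$ as $u=w(t,v)$. The equation

$$u=w\big(t,\gamma_p^{-m}V_m(t,u,v)\big)$$

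has a solution $u=\xi+o(1)$. By (2), $F^m(L^u)$ contains a graph

$$u=\lambda_p^m\,\xi_m(t,v),\qquad \xi_m=\xi+o(1),\quad |v|<1 .$$

In the same way, $F^{-n}(L^s)$ contains a graph

$$v=\gamma_q^{-n}\eta_n(t,u),\qquad \eta_n=\eta+o(1),\quad |u|<1 .$$

The point of this second graph with first coordinate $u$ is sent by $F^n$ to $(\lambda_q^nU_n,\eta+o(1))$, which tends to $(0,\eta)$.

Introduce two independent small complex numbers $\alpha,\beta$. Suppressing $t$, put

$$H(v)=G_2\big(\alpha\xi_m(v),v\big)-\beta\,\eta_n\Big(G_1\big(\alpha\xi_m(v),v\big)\Big).$$

For $\alpha=\lambda_p^m$ and $\beta=\gamma_q^{-n}$, this is the equation of the second graph restricted to the image under $G$ of the first. For $\alpha=\beta=0$, it is $G_2(0,v)$, which has the non-degenerate critical point $v_c$.

So $H$ has a unique critical point near $v_c$, and that point is non-degenerate. Its critical value is holomorphic in $(t,\alpha,\beta)$ on a fixed polydisc and is bounded independently of $m,n$. At $\alpha=\beta=0$ the critical value equals $\mu$, and its partial derivatives in $\alpha$ and $\beta$ are $C\xi_m(v_c)$ and $-\eta_n(G_1(0,v_c))$. It therefore has the form

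$$\mu+\alpha\big(C\xi_m(v_c)+\varepsilon_1\big)-\beta\big(\eta_n(G_1(0,v_c))+\varepsilon_2\big),$$

where $\varepsilon_1,\varepsilon_2$ are holomorphic and $O(|\alpha|+|\beta|)$, uniformly in $m,n$.

Substituting $\alpha=\lambda_p^m$ and $\beta=\gamma_q^{-n}$ gives (3). Taking $\alpha=0$ gives the version without the middle term. When the data are real, every step commutes with conjugation, so the critical point and the critical value are real.

## References

[1] A. Endler, J.A.C. Gallas, Existence and characterization of stable ghost orbits in the Hénon map, arXiv:nlin/0407004 (2004).

[2] A. Endler, J.A.C. Gallas, Mandelbrot-like sets in dynamical systems with no critical points, C. R. Acad. Sci. Paris, Ser. I 342 (2006) 681–684.

[3] J. Milnor, Remarks on iterated cubic maps, Experiment. Math. 1 (1992) 5–24.

[4] S. Newhouse, The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms, Publ. Math. IHÉS 50 (1979) 101–151.

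[5] C. Robinson, Bifurcation to infinitely many sinks, Comm. Math. Phys. 90 (1983) 433–459.

[6] S.V. Gonchenko, D.V. Turaev, L.P. Shilnikov, On the existence of Newhouse regions in a neighborhood of systems with a structurally unstable homoclinic Poincaré curve (the multidimensional case), Russian Acad. Sci. Dokl. Math. 47 (1993) 268–273.

[7] S. Kiriki, M.-C. Li, T. Soma, Coexistence of invariant sets with and without SRB measures in Hénon family, arXiv:1007.1500 (2010).

[8] G. Buzzard, Infinitely many periodic attractors for holomorphic maps of 2 variables, Ann. of Math. 145 (1997) 389–417.

[9] R. Dujardin, Degenerate homoclinic bifurcations in complex dimension 2, arXiv:2306.08160 (2023).

[10] N.K. Gavrilov, L.P. Shilnikov, On three-dimensional dynamical systems close to systems with a structurally unstable homoclinic curve I, II, Math. USSR Sb. 17 (1972) 467–485; 19 (1973) 139–156.

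[11] J. Palis, A differentiable invariant of topological conjugacies and moduli of stability, Astérisque 51 (1978) 335–346.

[12] F. Takens, Abundance of generic homoclinic tangencies in real-analytic families of diffeomorphisms, Bol. Soc. Brasil. Mat. 22 (1992) 191–214.

[13] E. Bedford, M. Lyubich, J. Smillie, Polynomial diffeomorphisms of $\mathbb C^2$. IV: The measure of maximal entropy and laminar currents, Invent. Math. 112 (1993) 77–125.

[14] Z. Arai, Y. Ishii, On parameter loci of the Hénon family, Comm. Math. Phys. 361 (2018) 343–414; arXiv:1501.01368.

[15] E. Bedford, J. Smillie, Real polynomial diffeomorphisms with maximal entropy: Tangencies, Ann. of Math. 160 (2004) 1–26.

[16] L.P. Shilnikov, On a Poincaré–Birkhoff problem, Math. USSR Sb. 3 (1967) 353–371.
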